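# Navier–Stokes flow in asymptotic spaces: critical regularity, all sublinear powers of growth, and global existence in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** McOwen and Topalov proved that the Navier–Stokes equation is locally well-posed in spaces of bounded vector fields with asymptotic expansions at infinity, at regularity $m>2+d/p$. We lower the regularity to the scaling-critical value $d/p-1$ and allow expansions that start with any power $|x|^\kappa$, $\kappa<1$. The expansion persists as long as the Beale–Kato–Majda integral is finite, and for all time when $d=2$. Existence fails for $\kappa=1$. For bounded data without logarithms, we show that the highest power of $\log|x|$ that can arise at order $|x|^{-k}$ is exactly $\max(k-d,0)$.

## 1. Introduction and results

Let $d\ge2$ and $\nu>0$, and consider on $\mathbb R^d$
$$u_t+\operatorname{div}(u\otimes u)=\nu\Delta u-\nabla\pi,\qquad \operatorname{div}u=0,\qquad u(0)=u_0.\tag{1}$$

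### Previous results

McOwen and Topalov [1, Theorem 1.1] proved local well-posedness, with Lipschitz dependence on the data, in spaces $\mathcal A^{m,p}_{N;0}$ with $m>2+d/p$. Elements of these spaces have expansions in the terms $a(x/|x|)|x|^{-k}\log^j|x|$, $0\le j\le k\le N$. The closest later results known to me are the following.

* Topalov [2] identified the expansion generated by weighted Sobolev data, again for $m>2+d/p$.
* McOwen and Topalov [3] constructed local solutions with growth $|x|^\kappa$, $\kappa<1/2$, from weighted Sobolev data with more than $10+d/p$ derivatives. They give no expansions, and state that they expect similar results in asymptotic spaces. The bound $\kappa<1/2$ also appears for the Euler equation [4, 5].
* Chen, Qian and Xi [6] obtained an expansion with error $O(|x|^{-2d-1})$ on the whole lifespan, for well-localized data. Earlier expansions for localized data are in [7, 8].

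In the plane, global existence is known for bounded data without control of expansions [9], and for the Euler equation in a different scale of asymptotic spaces [10]. Linear growth has been treated for perturbations of special backgrounds [11]. Logarithmic terms were exhibited in [12, 13].

### The spaces

Fix $1<p<\infty$. Write $r=|x|$, $\theta=x/r\in\mathbb S=\mathbb S^{d-1}$ and $\langle x\rangle=(1+r^2)^{1/2}$. Let $\chi$ be smooth and radial, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. The space $W^k_\tau$, in which $\tau$ is the decay rate, has norm
$$\|f\|_{W^k_\tau}=\sum_{|\alpha|\le k}\|\langle x\rangle^{\tau+|\alpha|-d/p}\partial^\alpha f\|_{L^p}.$$
A *block of order $\lambda$ and degree at most $L$* is a function $r^{-\lambda}\sum_{j=0}^La_j(\theta)\log^jr$. It has *class $k$* if all $a_j\in W^{k,p}(\mathbb S)$, and it is normed accordingly.

Let $\Lambda\subset(-1,\infty)$ contain $\mathbb N_0$ and have finitely many points below any bound. Let $\ell:\Lambda\to\mathbb N_0$, and assume that for all $\lambda,\lambda'\in\Lambda$,
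$$\lambda+\lambda'+1\in\Lambda,\qquad \ell(\lambda)+\ell(\lambda')+1\le\ell(\lambda+\lambda'+1).\tag{2}$$
Put $\kappa=-\min\Lambda\in[0,1)$ and $\varepsilon=1-\kappa$. Any finite list of orders $\lambda>-1$ and degrees fits into such a pair: let $1+\Lambda$ be the additive semigroup generated by $1$ and the numbers $1+\lambda$, and take $\ell(\lambda)=K\lfloor(\lambda+1)/\varepsilon\rfloor-1$ with $K$ large.

For an integer $m\ge0$ and a real $\sigma\ge0$, set
$$j_\lambda=\lfloor(\sigma-\lambda)/\varepsilon\rfloor,\qquad \mu(\lambda)=m+1+j_\lambda .$$
The Banach space $\mathcal A=\mathcal A^m$, with the sum norm, consists of the fields
$$u=\chi\sum_{\lambda\in\Lambda,\ \lambda\le\sigma}U_\lambda+f,\qquad f\in W^m_\sigma,$$
where $U_\lambda$ is a block of order $\lambda$, degree at most $\ell(\lambda)$ and class $\mu(\lambda)$. Let $\mathcal B$ be the subspace in which $U_\lambda=0$ for $\lambda<0$ and $U_0$ has no logarithms.

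For $\Lambda=\mathbb N_0$, $\ell(k)=k$ and $\sigma\in[N,N+1)$, we have $\mathcal A=\mathcal B=\mathcal A^{m,p}_{N;0}$, the space of [1].

Our standing assumption is
$$\big(\sigma\ge1\ \text{ and }\ m\ge d/p-1\big)\qquad\text{or}\qquad m>d/p.\tag{H}$$

Let $c(u)$ be the spherical mean of the coefficient of $r^0\log^0r$, and let $\bar u=u-\chi\sum_{\lambda\le0}U_\lambda$.

**Definition.** A *solution* is a field $u\in C([0,T),\mathcal A)$ that satisfies (1) in distributions for some pressure, and such that

1. $c(u(t))=c(u_0)$;
2. $t^{1/2}\bar u(t)$ is continuous in $L^\infty$ for $t>0$ and tends to $0$ as $t\to0$.

Condition 2 is automatic if $m>d/p$. Condition 1 excludes the spurious solutions $u=\xi(t)$, $\pi=-\dot\xi\cdot x$. It replaces the decay of $\nabla\pi$ required in [1, 3], which cannot be expected when $\kappa\ge1/2$. In the setting of [1] the two requirements are equivalent (Section 3).

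### New results

**Theorem 1.** Assume (H). Every divergence-free $u_0\in\mathcal A$ generates a unique maximal solution on an interval $[0,T^*)$, and the following hold.

**(a)** For $T<T^*$, the solution map into $C([0,T],\mathcal A)$ is defined and continuous on divergence-free data near $u_0$. It is real-analytic along $u_0+\mathcal B$. If $m>d/p-1$, each bounded set of data has a common existence time, on which the map is Lipschitz if the set lies in $\mathcal B$. If $m\ge2$ and $m>d/p$, these statements also hold in $C^1([0,T],\mathcal A^{m-2})$.

**(b)** If $T^*<\infty$, then
$$\limsup_{t\to T^*}\|\bar u(t)\|_\infty=\infty\qquad\text{and}\qquad\int_{T^*/2}^{T^*}\|\operatorname{curl}u(t)\|_\infty\,dt=\infty .$$
In particular, $T^*$ does not change if $u_0$ lies in a space with larger $m$ or $\sigma$.

**(c)** If $d=2$, then $T^*=\infty$.

**(d)** The blocks of order $\lambda<d+1$ are polynomials in $t$, determined by the blocks of $u_0$.

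**(e)** If $u_0\in\mathcal B$ and $0<\vartheta<\pi/2$, then $u$ extends holomorphically to $\{0<|t|<T,\ |\arg t|<\vartheta\}$ for some $T>0$.

This contains [1, Theorem 1.1]. For example, when $d=p=2$ and $N\ge1$, that theorem is local in time and needs $m\ge4$. Theorem 1 is global and allows $m=0$.

**Theorem 2 (the bound $\kappa<1$ is sharp).** In every dimension there is a smooth divergence-free $u_0$, homogeneous of degree one for $r\ge2$, such that (1) has no distributional solution in $C([0,T],\langle x\rangle L^\infty)$, for any $T>0$ and any pressure.

**Theorem 3 (sharp powers of the logarithm).** Let $\Lambda=\mathbb N_0$ and $\ell(k)=k$.

**(a)** If $\deg U_k\le(k-d)_+$ for all $k\le\sigma$ at $t=0$, then the same holds for all $t<T^*$.

**(b)** There is a smooth bounded datum, with a finite expansion free of logarithms, such that for every $k>d$ one has $\deg U_k(t)=k-d$ for all but finitely many $t\in[0,T^*)$.

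The bound provided by [1] is $\deg U_k\le k$. We do not treat growing data without an expansion, or the limit $\nu\to0$; see [3] for those.

**Method.** The high frequencies of an element of $\mathcal A$ lie in the remainder space. This turns (1) into an ordinary differential equation for the blocks, coupled to a drift–diffusion equation for the remainder. The unbounded part of the drift can be computed in advance from the data.

We borrow several known ideas: subtraction of a formal solution, as in Bondareva and Shubin's work on KdV; Kato's time-weighted norms [14]; Levi's parametrix along a flow (cf. [15]); and the vorticity criterion of [16]. The resonance behind Theorem 2 is familiar from scale-invariant Euler flows [17].

## 2. Estimates in asymptotic spaces

Every membership statement below comes with the corresponding linear or bilinear norm bound. The symbol $\rho-$ stands for every number less than $\rho$.

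For $0\le\tau\le\sigma$, define $\mathcal A_\tau$ and $\mathcal B_\tau$ by stopping the expansion at order $\tau$ and taking the remainder in $W^m_\tau$, while keeping the classes $\mu(\lambda)$. By (H), $m+1>(d-1)/p$, so all coefficient spaces are algebras of continuous functions. Also
$$\lambda+j_\lambda+\varepsilon>\sigma,\qquad \mu(\lambda')\le\mu(\lambda)-1\quad\text{if }\lambda'\ge\lambda+\varepsilon.\tag{3}$$

Fix a real even $\phi$ with $\hat\phi\in C_c^\infty$ and $\hat\phi=1$ near $0$. Put $Jf=\phi*f$ and $H=I-J$. Let $\mathbb P$ be the Leray projector. A *$\rho$-multiplier* is a function that multiplies $W^k_\tau$ into $W^k_{\tau+\rho}$ for all real $\tau$ and all $0\le k\le m$.

**Lemma 1.**

(a) If $U$ is a block of order $\lambda$ and class $k$, then $\chi U\in W^k_{\lambda-}$. If also $k\ge m$ and $k>(d-1)/p$, then $\chi U$ is a $(\lambda-)$-multiplier, and a $\lambda$-multiplier when $U$ has no logarithms.

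(b) $\|fg\|_{W^m_\tau}\lesssim\|f\|_\infty\|g\|_{W^m_\tau}+\|g\|_\infty\|f\|_{W^m_\tau}$.

(c) Convolution with a Schwartz function preserves $W^k_\tau$ and the class of $\rho$-multipliers. Moreover $H:W^{k+j}_\tau\to W^k_{\tau+j}$ and $H\mathbb P:W^k_\tau\to W^k_\tau$.

(d) $W^m_\sigma\subset L^q$, where $q=\infty$ if $m>d/p$, and $d\le q<\infty$ otherwise. One can take $q>d$ if $m>d/p-1$.

*Proof.* With $\mathcal O=\{1<r<4\}$,
$$\|f\|_{W^k_\tau}^p\asymp\|f\|_{W^{k,p}(B_2)}^p+\sum_{i\ge0}\|2^{i\tau}f(2^i\cdot)\|^p_{W^{k,p}(\mathcal O)}.\tag{4}$$
Part (a) follows in polar coordinates, since $W^{k,p}(\mathbb S)$ multiplies $W^{j,p}(\mathbb S)$ for $0\le j\le k$ when $k>(d-1)/p$. Part (b) is Moser's product inequality on each piece.

For (c), translation by $y$ has norm polynomial in $\langle y\rangle$ on $W^k_\tau$, which gives the first claim. The higher moments of $\phi$ vanish, so Taylor's formula writes $Hf$ as a rapidly convergent integral of translates of $\nabla^jf$. This gives the second claim. The operator $H\mathbb P$ has a smooth symbol of order zero. It is therefore bounded on polynomially weighted $L^p$, and it commutes with derivatives.

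For (d), the case $m>d/p$ is Sobolev embedding. Otherwise choose a finite $q\ge\max(p,d)$ with $W^{m,p}(\mathcal O)\subset L^q(\mathcal O)$, taking $q>d$ if $m>d/p-1$. Then use (4), $d/q\le1\le\sigma$ and $\ell^p\subset\ell^q$. ∎

### The Leray projector

A distribution $G$ has a *weak expansion to order $\tau$* if there are finitely many blocks $G_\lambda$, $-1<\lambda\le\tau$, with distributional coefficients, such that
$$R^\tau\Big(G-\sum G_\lambda\Big)(R\,\cdot)\to0\quad\text{in }\mathcal D'(\mathbb R^d\setminus0)\quad\text{as }R\to\infty.$$
The blocks are unique, because the functions $R^{-\lambda}\log^jR$ have distinct growth rates. By (4), elements of $W^0_\tau$ have zero expansion to order $\tau$. Differentiation raises the order by one.

Liouville's theorem gives:

**(L)** A tempered field that is divergence-free and curl-free, and has a weak expansion to order $0$ with $c=0$, vanishes.

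We therefore define $\mathbb PG$, when it exists, as the unique tempered divergence-free field that has the same curl as $G$ and has a weak expansion to order $0$ with $c=0$. This is the usual projector on $L^q$ for $1<q<\infty$, and on compactly supported distributions.

A *multipole of order $n$* is a field on $\mathbb R^d\setminus0$ whose components are harmonic and homogeneous of degree $-n$. These form a finite-dimensional space. Let $K_0$ and $K_1$ be the kernels of $J\mathbb P$ and $J\mathbb P\operatorname{div}$. The kernel of $H\mathbb P$ decreases rapidly at infinity, so $K_j$ equals $\chi$ times a multipole of order $d+j$, plus a Schwartz function.

**Lemma 2.**

(a) Let $j\in\{0,1\}$, $0\le\tau\le\rho$ and $\tau<\rho+j$. For $G\in W^k_\rho$,
$$K_j*G-\sum_{|\beta|\le\tau-d-j}\frac{\partial^\beta K_j}{\beta!}\int(-y)^\beta G(y)\,dy\ \in W^k_\tau .$$

(b) If $F\in W^0_\rho$ with $\rho>-1$, then $\mathbb P\operatorname{div}F=K_1*F+H\mathbb P\operatorname{div}F$. This field has a weak expansion to every order $\tau<\rho+1$, consisting of multipoles of orders at least $d+1$.

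(c) Let $G\in W^{k,p}_{\rm loc}$ agree for $r\ge2$ with a block of order $\lambda>-1$, degree at most $L$ and class $k$. Then $\mathbb PG\in W^{k,p}_{\rm loc}$. For $r\ge3$ it equals a block $V$ of order $\lambda$ and class $k$, plus a convergent series of multipoles of orders $n\ge d$, $n\ne\lambda$. One has $\deg V\le L+1$, and $\deg V\le L$ unless $\lambda\in\{0,d,d+1,\dots\}$.

If $G=\operatorname{div}(\chi^2Q)$ with $Q$ a block of degree at most $L$, then $d$ may be replaced by $d+1$ throughout (c).

*Proof.* (a) First let $k=0$. Hölder's inequality gives $\int_{|y|\sim R}|G|\lesssim R^{d-\rho}$, so the moments converge. Let $n\ge0$ be the least integer with $d+j+n>\tau$, and let $|x|\sim R\ge1$.

On $|y|\le|x|/2$, Taylor's remainder contributes at most
$$CR^{-d-j-n}\int_{|y|\lesssim R}|y|^n|G|\lesssim R^{-\min(d+j+n,\ \rho+j)}\log(2R).$$
The tails of the moments and the region $|y|\ge2|x|$ contribute $O(R^{-\rho-j})$. All these terms decay faster than $R^{-\tau}$ by a power of $R$.

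On $|y|\sim R$ use Young's inequality. The norm $\|K_j\|_{L^1(B_{CR})}$ is bounded for $j=1$. For $j=0$ it is $O(\log 2R)$, and in that case $\rho>\tau$. Summing with (4) proves the claim for $k=0$.

For $k>0$, apply this to $\partial^\alpha G$ with exponents $\rho+|\alpha|$ and $\tau+|\alpha|$, and integrate by parts in the moments.

(b) Call the right side $Y$. By density of $C_c^\infty$, it has the required divergence and curl, and
$$\langle Y(R\,\cdot),\varphi\rangle=-R^{-d-1}\int F(y):\Theta(y/R)\,dy,\qquad\Theta=\nabla\mathbb P\varphi ,$$
for $\varphi\in C_c^\infty(\mathbb R^d\setminus0)$. Here $\Theta$ is smooth and $O(r^{-d-1})$. Expand $\Theta$ at $0$ to degree at most $\tau-d-1$, and split the integral at $|y|=R$. The estimates in (a) bound the error by $o(R^{-\tau})$. Each $\partial^\beta\Theta(0)$ is the pairing of $\varphi$ with a multipole of order $d+1+|\beta|$.

(c) Choose $-1<\rho<\min(0,\lambda)$, so that $G\in W^k_\rho$, and put
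$$Y=H\mathbb PG+\int\big(K_0(x-y)-K_0(-y)\big)G(y)\,dy .$$
Then $Y\in W^{k,p}_{\rm loc}$. By density, $Y$ is divergence-free and has the same curl as $G$. Splitting the integral at $|y|=2R$ shows that the mean of $|Y|$ over $B_R$ is $O(R^{-\rho}\log R)=o(R)$.

Let $D=x\cdot\nabla$. The distribution $G'=(D+\lambda)^{L+1}G$ is supported in $r\le2$. The field $(D+\lambda)^{L+1}Y-\mathbb PG'$ is divergence-free and curl-free, and its dilates are $o(R)$ in $\mathcal D'$. Hence it is a constant $h_0$.

For $r>2$, the field $\mathbb PG'$ is harmonic and $O(r^{-d})$, so it is a convergent series $\sum_{n\ge d}h_n$ of multipoles. Solving the resulting differential equation in $r$ gives, for $r>2$,
$$Y=V_0+\frac{h_\lambda\log^{L+1}r}{(L+1)!}+\sum_{n\ne\lambda}\frac{h_n}{(\lambda-n)^{L+1}} .\tag{5}$$
Here $n$ ranges over $\{0,d,d+1,\dots\}$, $h_\lambda=0$ if $\lambda$ is outside this set, and $V_0$ is a block of order $\lambda$ and degree at most $L$.

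The coefficients of $V_0$ are recovered by integrating $V_0(r\theta)$ against fixed functions in $C_c^\infty(3,4)$. So they have class $k$. Subtracting the constant $c(Y)$ gives $\mathbb PG$.

Finally, if $G=\operatorname{div}(\chi^2Q)$, then $G'=\operatorname{div}Q'$, where $Q'=(D+\lambda-1)^{L+1}(\chi^2Q)$ has compact support. Hence $h_d=0$. ∎

Define $\mathcal A'_\tau$ like $\mathcal A_\tau$, but with degrees at most $\ell(\lambda)-1$ and remainder in $W^m_{\tau+\eta}$, where $\eta=\eta(\tau)>0$ is sufficiently small. Lemma 2(c) applies to the blocks, and Lemmas 1(c) and 2(a) to the remainder. Thus
$$\mathbb P:\mathcal A'_\tau\to\mathcal A_\tau\quad\text{is bounded.}\tag{6}$$
If $G$ has only blocks of positive order, so does $\mathbb PG$.

### A smooth asymptotic part

On $\mathcal A_\tau$ put $\Pi u=\sum_{\lambda\le\tau}J(\chi U_\lambda)$.

**Lemma 3.** Let $A=\chi U_\lambda$ and $A'=\chi U'_{\lambda'}$ be terms of elements of $\mathcal A_\tau$.

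(a) $\Pi$ is a bounded projection of $\mathcal A_\tau$ with kernel $W^m_\tau$.

(b) $HA\in L^\infty$, and all derivatives of $JA$ of positive order are $O(\langle x\rangle^{-a})$ for some $a>0$. If $\lambda\le0$, then $\nabla JA$ is an $(\varepsilon-)$-multiplier.

(c) $\Delta JA\in\mathcal A_\tau$, and its only possible block is $\Delta U_\lambda$.

(d) Componentwise, $JA\,\partial_iJA'\in\mathcal A'_\tau$, and its only possible block is $U_\lambda\partial_iU'_{\lambda'}$.

*Proof.* Lemma 1(a,c) gives
$$HA,\ \nabla HA\in W^m_{(\lambda+j_\lambda+1)-}.\tag{7}$$
Together with (3), this proves (a).

For $\lambda>0$, (b) follows from the decay of $A$. For $\lambda\le0$, (H) implies $j_\lambda\ge1$ or $m>d/p$. So $\nabla U_\lambda$ has a class that is at least $m$ and greater than $(d-1)/p$. Its order is at least $\varepsilon$. Thus $A$ is Lipschitz with decaying gradient, and Lemma 1(a,c) gives (b).

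For (c), if $\lambda+2\le\tau$, then $\Delta JA-J(\chi\Delta U_\lambda)$ is Schwartz. The block $\Delta U_\lambda$ has admissible degree and class by (2) and (3). If $\lambda+2>\tau$ and $j_\lambda\ge1$, then $\Delta A\in W^m_\tau$. If $j_\lambda=0$, then $\nabla A\in W^m_\tau$, and we write $\Delta JA=\sum_i\partial_i\phi*\partial_iA$.

For (d), note that $JA$ is a $(-\kappa-)$-multiplier. If $j_{\lambda'}=0$, the product lies in $W^m_{(\lambda'+\varepsilon)-}\subset W^m_{\tau+\eta}$, by (3).

If $j_{\lambda'}\ge1$, then $\partial_iA'$ is an $(\varepsilon-)$-multiplier, and
$$JA\,\partial_iJA'=A\,\partial_iA'-JA\,\partial_iHA'-HA\,\partial_iA' .$$
The last two terms lie in $W^m_{\tau+\eta}$ by (3) and (7). For $r\ge2$, the first term is a block of order $\lambda''=\lambda+\lambda'+1\ge\max(\lambda,\lambda')+\varepsilon$. Its class is $\min(\mu(\lambda),\mu(\lambda')-1)$ and its degree is at most $\ell(\lambda'')-1$. If $\lambda''\le\tau$, it is admissible by (3). Otherwise the first term lies in $W^m_{\tau+\eta}$. ∎

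## 3. The equations for the blocks

For a tensor block $Q$, let $\mathbf N(Q)$ be the block $V$ of Lemma 2(c) for $G=\operatorname{div}(\chi^2Q)$. It is divergence-free away from $0$, by uniqueness of weak expansions. Put
$$Q_\lambda=\sum_{\lambda'+\lambda''+1=\lambda}U_{\lambda'}\otimes U_{\lambda''}.$$
This involves only blocks of order at most $\lambda-\varepsilon$. By (2) and (3), $\mathbf N(Q_\lambda)$ has class $\mu(\lambda)$ and degree at most $\ell(\lambda)$.

Let $u$ be a solution, let $0\le\tau\le\sigma$, and put $A=\chi\sum_{\lambda\le\tau}U_\lambda$. Then
$$\|u\otimes u-A\otimes A\|_{W^0_{(\tau-\kappa)-}}\lesssim\|u\|_{\mathcal A_\tau}\big(\|u\|_{\mathcal A_\tau}+\|\bar u\|_\infty\big),\tag{8}$$
and the right side is locally integrable in time. By Lemma 2(b,c), $\mathbb P\operatorname{div}(u\otimes u)$ exists and has a weak expansion to every order below $\tau+\varepsilon$.

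Apply (L) to the time-integrated equation. For divergence-free $u$, this shows that (1) together with condition 1 is equivalent to
$$u_t=\nu\Delta u-\mathbb P\operatorname{div}(u\otimes u).\tag{9}$$

In the setting of [1], decay of $\nabla\pi$ forces $\dot U_0=0$, and hence condition 1. Conversely, in that setting $u\cdot\nabla u\in W^{m-1}_{1-}$. Then (9) and Lemma 2(a) give $\nabla\pi\in W^{m-1}_{1/2}$, which decays. So the two notions of solution agree.

Comparing weak expansions in the time-integrated form of (9) gives, for $\lambda\le\sigma$ with $\lambda<\tau+\varepsilon$,
$$\dot U_\lambda=\nu\Delta U_{\lambda-2}-\mathbf N(Q_\lambda)+\tilde h_\lambda(t).\tag{10}$$
Blocks with order outside $\Lambda$ are zero. The term $\tilde h_\lambda$ is a multipole bounded by the right side of (8). It vanishes unless $\lambda$ is an integer with $\lambda\ge d+1$. Induction on $\lambda$ proves Theorem 1(d).

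**The background field.** Given a divergence-free $u_*\in\mathcal A$, solve the triangular system (10) for $\lambda\le0$, starting from the blocks of $u_*$. The resulting blocks $B_\lambda(t)$ are polynomials in $t$ and in the initial blocks. They are divergence-free away from $0$. They are at most logarithmically singular at $0$, so they are divergence-free on $\mathbb R^d$. Set
$$b=J\sum_{\lambda\le0}B_\lambda,\qquad g=\nu\Delta b-b_t-\mathbb P(b\cdot\nabla b),\qquad\mathcal L=\nu\Delta-b\cdot\nabla .$$

The field $b$ is divergence-free, $c(b)$ is constant, and $b-\sum J(\chi B_\lambda)$ is Schwartz. By Lemma 3 and (6), $g$ is a polynomial in $t$ with values in $\mathcal A$, depending continuously on $u_*$. The computation leading to (10) shows that $g$ has no blocks of order $\le0$.

Moreover $g\in L^\infty+L^q$ and $\hat g$ has compact support. Hence $g$ and all its derivatives are bounded on finite time intervals. For $u_*=0$ we have $b=g=0$.

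## 4. The linear propagator

Write $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$ for the Hölder–Zygmund spaces.

**Lemma 4.** The operator $\partial_t-\mathcal L$ has a propagator $S=S(t,s)$ on $\mathcal S$ and on $\mathcal S'$, and solutions continuous in $\mathcal S'$ are unique. On bounded time intervals, and uniformly for $u_*$ in bounded sets,
$$\|Sf\|_{W^m_\tau}+(t-s)^{1/2}\|S\partial_if\|_{W^m_\tau}\lesssim\|f\|_{W^m_\tau},\tag{11}$$
$$\begin{aligned}\|Sf\|_\infty&\lesssim(t-s)^{-d/2q}\|f\|_q&&(d\le q\le\infty),\\ \|S\partial_if\|_\infty&\lesssim(t-s)^{-3/4}\|f\|_{2q}&&(d\le q<\infty),\end{aligned}\tag{12}$$
$$\|Sf\|_{\mathcal C^{\alpha+\beta}}\lesssim(t-s)^{-\beta/2}\|f\|_{\mathcal C^\alpha}\qquad(0\le\beta<2).\tag{13}$$
For $f\in\mathcal S$, the function $S(t,s)f$ depends continuously in $\mathcal S$ on $(t,s,u_*)$.

*Proof.* Let $\Phi=\Phi_{t,s}$ solve $(\partial_t+b\cdot\nabla)\Phi=0$ with $\Phi_{s,s}(x)=x$. It is a volume-preserving diffeomorphism with $\langle\Phi(x)\rangle\asymp\langle x\rangle$. By Lemma 3(b), all derivatives of positive order of $\Phi^{\pm1}-\mathrm{id}$ are $O(t-s)$.

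Let $X$ be one of $L^\infty$, $\mathcal C^\alpha$, or $\langle x\rangle^aW^{k,q}$ with $a\in\mathbb R$, $k\in\mathbb Z$, $1<q<\infty$. Composition with $\Phi$ and multiplication by $C_b^\infty$ functions are bounded on $X$. Also $\|\nabla^je^{\nu t\Delta}\|_{X\to X}\lesssim t^{-j/2}$.

Put $h=e^{\nu(t-s)\Delta}f$ and $P(t,s)f=h\circ\Phi$. Then $(\partial_t-\mathcal L)P=-\mathcal R$, where
$$\mathcal R(t,s)f=\nu(\nabla\Phi^i\cdot\nabla\Phi^j-\delta_{ij})(\partial_i\partial_jh)\circ\Phi+\nu\Delta\Phi^i\,(\partial_ih)\circ\Phi .$$
The coefficients are $O(t-s)$ in $C_b^\infty$, so $\mathcal R$ is uniformly bounded on $X$. The Volterra equation
$$Z(t,s)=\mathcal R(t,s)+\int_s^t\mathcal R(t,s')Z(s',s)\,ds'$$
therefore has a bounded solution, and
$$S(t,s)=P(t,s)+\int_s^tP(t,s')Z(s',s)\,ds'$$
is a propagator on every such $X$. Hence it acts on $\mathcal S$ and $\mathcal S'$. The backward adjoint equation has the same form, which gives uniqueness by duality.

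The formula for $S$ shows that any heat estimate $\|e^{\nu t\Delta}\|_{X\to Y}\lesssim t^{-\gamma}$, $0\le\gamma<1$, between these spaces also holds for $S$. This proves (12), (13), and (11) with $m=0$.

For $f_1\in\mathcal S$, the function $y(t)=\nabla S(t,s)f_1$ satisfies
$$y(t)=S(t,s)\nabla f_1-\int_s^tS(t,s')\big((\nabla b)\,y(s')\big)\,ds' .$$
Take $f_1=f$ or $f_1=\partial_if$. Since $\nabla b$ is a $0$-multiplier, Gronwall's inequality shows that (11) in $W^{k-1}_{\tau+1}$ implies (11) in $W^k_\tau$, for $k\le m$. Induction and density prove (11).

The last claim follows from
$$S(t,s)-\tilde S(t,s)=\int_s^tS(t,s')\,(\tilde b-b)\cdot\nabla\tilde S(s',s)\,ds',$$
where $\tilde S$ is the propagator of another background $\tilde b$. ∎

## 5. Local theory

Choose $u_*$ with $u_0-u_*\in\mathcal B$. We take $u_*=u_0$ for uniqueness and continuity, a fixed $u_*$ for analyticity, and $u_*=0$ for the statements about $\mathcal B$. When $u_*=u_0$, equation (10) shows that every solution has the form $u=b+v$, where $v$ has no blocks of order $\le0$.

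### Reformulation

For divergence-free $v\in\mathcal B$, the field $b\cdot\nabla v-v\cdot\nabla b$ is the divergence of an antisymmetric tensor in $W^0_{-\kappa-}$. It is thus divergence-free with zero expansion to order $0$, so $\mathbb P$ fixes it. Hence (9) for $u=b+v$ becomes
$$v_t-\mathcal Lv=g+(I-2\mathbb P)(v\cdot\nabla b)-\mathbb P\operatorname{div}(v\otimes v).\tag{14}$$
Conversely, (14) implies $(\partial_t-\mathcal L)\operatorname{div}v=0$, because $\operatorname{div}(v\cdot\nabla b)=\partial_iv^j\partial_jb^i$. By Lemma 4, we may solve (14) without imposing the divergence constraint.

In $\mathcal B_\tau$ write $v=w+f$ with $w=\Pi v$, and put $|v|_\tau=\|w\|_{\mathcal B_\tau}+\|f\|_\infty$. Define
$$Mv=\mathcal Lw+(I-2\mathbb P)(v\cdot\nabla b),\qquad F(v,v')=v\otimes v'-w\otimes w',$$
$$\Gamma(v,v')=-\mathbb P\operatorname{div}(w\otimes w')-K_1*F(v,v').$$
The field $w$ is a bounded $0$-multiplier, and $f\cdot\nabla b\in W^m_{\tau+\eta}$. Lemmas 1–3 and (6) therefore give
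$$\begin{gathered}\|Mv\|_{\mathcal B_\tau}\lesssim\|v\|_{\mathcal B_\tau},\qquad\|F(v,v')\|_\infty\lesssim|v|_\tau|v'|_\tau,\\ \|\Gamma(v,v')\|_{\mathcal B_\tau}+\|F(v,v')\|_{W^m_\tau}\lesssim|v|_\tau\|v'\|_{\mathcal B_\tau}+\|v\|_{\mathcal B_\tau}|v'|_\tau .\end{gathered}\tag{15}$$

With $G=g+Mv+\Gamma(v,v)$ and $F=F(v,v)$, equation (14) reads
$$v_t=\mathcal Lf+G-H\mathbb P\operatorname{div}F .$$
The first and last terms on the right have zero weak expansion to order $\tau$. By uniqueness of expansions and Lemma 4, the equation is equivalent to
$$\begin{aligned}w(t)&=w(0)+\int_0^t\Pi G\,ds,\\ f(t)&=S(t,0)f(0)+\int_0^tS(t,s)\big[(I-\Pi)G-H\mathbb P\operatorname{div}F\big]\,ds .\end{aligned}\tag{16}$$

Let $\mathcal K(t)$ be the sum of the two integrals. By (11),
$$\|\mathcal K(t)\|_{\mathcal B_\tau}\lesssim\int_0^t\Big(\|G\|_{\mathcal B_\tau}+(t-s)^{-1/2}\|F\|_{W^m_\tau}\Big)ds .\tag{17}$$
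Now take $\tau=\sigma$ and $q$ from Lemma 1(d). If $q<\infty$, then (12) gives, for $t\le1$,
$$|\mathcal K(t)|_\sigma\lesssim\int_0^t\Big((t-s)^{-1/2}\|G\|_{\mathcal B}+(t-s)^{-3/4}\|F\|_{2q}\Big)ds .\tag{18}$$
If $q=\infty$, then $|\cdot|_\sigma\lesssim\|\cdot\|_{\mathcal B}$, and we use (17) in place of (18).

### The contraction

Let $0<\delta\le1$ and $T\le\delta^2$. Let $X_T$ consist of those $v\in C([0,T],\mathcal B)$ for which $t^{1/2}f$ lies in $C([0,T],L^\infty)$ and vanishes at $0$. Give it the norm
$$\|v\|_X=\delta\sup_t\|v(t)\|_{\mathcal B}+\sup_tt^{1/2}|v(t)|_\sigma .$$
Let $\mathcal T(v)$ be the sum of the right sides of (16).

For $v,v'$ of unit norm, (15) and $\|F\|_{2q}^2\le\|F\|_q\|F\|_\infty$ give, at time $s$,
$$\|Mv\|_{\mathcal B}\lesssim\delta^{-1},\qquad\|\Gamma\|_{\mathcal B}+\|F\|_{W^m_\sigma}\lesssim\delta^{-1}s^{-1/2},\qquad\|F\|_{2q}\lesssim\delta^{-1/2}s^{-3/4}.$$
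By (17) and (18), the linear part of $\mathcal T$ has norm $O(T/\delta)$. Its bilinear part has norm $O(1+T^{1/2}/\delta+\delta^{-1/2})$. Therefore
$$\|\mathcal Tv-\mathcal Tv'\|_X\le C\big(\delta+\delta^{-1/2}(\|v\|_X+\|v'\|_X)\big)\|v-v'\|_X .\tag{19}$$

For fixed $v\in X_T$, the functions $s^{1/2}G$, $s^{1/2}F$ and $s^{3/4}F$ are continuous and vanish at $0$ in $\mathcal B$, $W^m_\sigma$ and $L^{2q}$ respectively. Approximate $(I-\Pi)G$ and $F$ in these norms by continuous Schwartz-valued functions that vanish near $s=0$. Approximate $f(0)$ by Schwartz functions. Lemma 4 and the uniform bounds above then show that $\mathcal Tv\in X_T$, and that $\mathcal Tv$ depends continuously on $(u_*,v(0))$.

Suppose that $u_*$ and $v(0)$ lie in bounded sets, and that
$$\sup_{t\le T}t^{1/2}\|S(t,0)f(0)\|_\infty\le\delta .\tag{20}$$
Then $\|\mathcal T0\|_X\le C_1\delta$ with $C_1$ independent of $\delta$. For small $\delta$, (19) makes $\mathcal T$ a contraction, with constant at most $1/2$, of the ball of radius $2C_1\delta$.

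By (12) and density, (20) holds for small $T$ on a neighbourhood of any datum. It holds uniformly on bounded sets if $q>d$, or if $\|f(0)\|_\infty$ is also bounded. This proves existence.

Any two solutions have norms at most $C_2\delta$ once $T=T(\delta)$ is small, with $C_2$ independent of $\delta$. So (19) gives local uniqueness. Restarting gives uniqueness on the whole interval.

### Dependence on the data

The contraction is uniform and depends continuously on the parameters, so its fixed point is continuous in the data. For fixed $u_*$, the map $\mathcal T$ is affine in $v(0)$ and quadratic in $v$. Hence the fixed point is Lipschitz in $v(0)$, and analytic by the implicit function theorem. Covering the compact set $u([0,T])$ by finitely many neighbourhoods extends continuity and analyticity to every $T<T^*$.

If $m\ge2$ and $m>d/p$, then $\mathcal Lf+G-H\mathbb P\operatorname{div}F$ is a continuous polynomial in $(t,u_*,v)$ with values in $\mathcal A^{m-2}$. This completes Theorem 1(a).

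For (e), take $b=0$, so that $S(t,s)=e^{\nu(t-s)\Delta}$. The complex Gaussian satisfies (11) and (12) in the sector $|\arg t|\le\vartheta$, with $|t|$ in place of $t$. Run the same contraction on functions defined on the truncated sector and holomorphic in its interior, integrating along the segment $[0,t]$. The substitution $s=ts'$, $0<s'<1$, shows that $\mathcal T$ preserves holomorphy. By uniqueness, the fixed point extends $u$.

## 6. Continuation: proof of Theorem 1(b,c)

Take $u_*=u_0$. Then $\bar u-v=\bar b$ is bounded on finite time intervals. For $0<t_0<t<T^*$, equation (14) gives
$$v(t)=S(t,t_0)v(t_0)+\int_{t_0}^tS(t,s)\big[g+(I-2\mathbb P)(v\cdot\nabla b)-\mathbb P\operatorname{div}(v\otimes v)\big]ds .\tag{21}$$

**Step 1: smoothing.** The bounds in this step are locally uniform in $t\in(0,T^*)$. By definition, $v\in L^\infty$. By Lemma 3(b), $\nabla b\in C_b^\infty\cap L^{q_1}$ for all large $q_1$. Thus $J\mathbb P(v\cdot\nabla b)\in C_b^\infty$. Also $K_1*(v\otimes v)\in C_b^\infty$, and $H\mathbb P$ is bounded on every $\mathcal C^\alpha$.

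It follows that if $v\in L^\infty\cap\mathcal C^\alpha$ with $\alpha\ge0$, then the bracket in (21) lies in $\mathcal C^{\alpha-1}$. By (13), $v\in\mathcal C^{\alpha+1/2}$ at later times. Iterating gives $v\in C_b^\infty$.

Next, $\nabla u\in L^{q_1}$ for all large finite $q_1$. For $\nabla b$ and $\nabla w$ this is Lemma 3(b). For $\nabla f$ it follows from boundedness and one of the Gagliardo–Nirenberg inequalities
$$\|\nabla f\|_{2q}^2\lesssim\|f\|_q\|\nabla^2f\|_\infty\quad(q<\infty),\qquad\|\nabla f\|_{mp}^m\lesssim\|\nabla^mf\|_p\|f\|_\infty^{m-1}\quad(m>d/p).$$
Fix such a $q_1>d$.

**Step 2: if $T^*<\infty$, then $\|v\|_\infty$ is unbounded on $[t_0,T^*)$.** Suppose it is bounded. Assume that the blocks of $v$ of order at most $\tau$ are bounded on this interval. This holds for $\tau=0$, since there are no such blocks.

Then $|v|_\tau$ is bounded. Applying (15)–(17) at level $\tau$, from time $t_0$, gives the linear inequality
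$$\|v(t)\|_{\mathcal B_\tau}\le C+C\int_{t_0}^t(t-s)^{-1/2}\|v(s)\|_{\mathcal B_\tau}\,ds .$$
By the singular Gronwall inequality, $v$ is bounded in $\mathcal B_\tau$. Now (8) and (10) bound the blocks of order at most $\min(\sigma,\tau+\varepsilon/2)$ in their full norms.

After finitely many steps, both $\|u\|_{\mathcal A}$ and $|v|_\sigma$ are bounded on $[t_0,T^*)$. Section 5 then gives a uniform existence time from every point of this interval. This contradicts maximality.

**Step 3: the vorticity.** The tensor $\Omega=\operatorname{curl}u$ satisfies
$$|\Omega_t+u\cdot\nabla\Omega-\nu\Delta\Omega|\le C|\nabla u||\Omega|,$$
and the left side is zero if $d=2$. Since $\nabla u\in L^{q_1}$ and $\operatorname{div}u=0$, the Calderón–Zygmund inequality gives $\|\nabla u\|_{q_1}\lesssim\|\Omega\|_{q_1}$.

Multiply the vorticity equation by $|\Omega|^{q_1-2}\Omega\,(1-\chi(x/R))$ and integrate. The cutoff errors vanish as $R\to\infty$, by Step 1 and $|u|\lesssim\langle x\rangle$. We obtain
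$$\|\Omega(t)\|_{q_1}\le\|\Omega(t_0)\|_{q_1}\exp\Big(C\int_{t_0}^t\|\Omega\|_\infty ds\Big),$$
with $C=0$ when $d=2$.

Suppose that $T^*<\infty$, and that either $d=2$ or $\int_{t_0}^{T^*}\|\Omega\|_\infty<\infty$. Then $\nabla v$ and $\nabla b$ are bounded in $L^{q_1}$ up to $T^*$. Writing $\operatorname{div}(v\otimes v)=v\cdot\nabla v$ in (21) and using (12) gives
$$\|v(t)\|_\infty\le C+C\int_{t_0}^t(t-s)^{-d/2q_1}\|v(s)\|_\infty\,ds .$$
So $\|v\|_\infty$ is bounded, contradicting Step 2. This proves (c) and the criteria in (b).

Finally, the vorticity criterion does not involve $m$ or $\sigma$. Together with uniqueness, this gives the last assertion of (b). Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

Let $E$ be the fundamental solution of $\Delta$, and write $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$. We use two elementary facts here and in Section 8.

* If $k$ is smooth on $\mathbb R^d\setminus0$ and homogeneous of degree $1-d$, then $\int_{\mathbb S}\partial_ik=0$, by the divergence theorem on an annulus. This permits integration by parts on $\mathbb S$.
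* If a polynomial $P$ satisfies $P(\partial)E=0$ away from $0$, then $|\xi|^2$ divides $P$. Indeed, $P(\partial)E$ is then a combination of derivatives of $\delta$, and we apply $\Delta$.

Put $h=\partial_1\partial_2E$. For fields homogeneous of degree one, define the symmetric form $I(a,a')=\int_{\mathbb S}a\cdot(\nabla^2h)a'$. Take
$$a=x_2e_1,\qquad\Psi=r^{d+4}\partial_1^2h,\qquad z=\nabla^\perp\Psi .$$
Two integrations by parts give
$$I(a,z)=\int_{\mathbb S}x_2\,z\cdot\nabla\partial_1h=-\int_{\mathbb S}\partial_1\Psi\,\partial_1h=\int_{\mathbb S}(\partial_1^2h)^2>0 .$$
Hence $I_0=I(a\pm z,a\pm z)$ is nonzero for one choice of sign. With that sign, let $u_0=a\pm\nabla^\perp(\chi\Psi)$.

The field $\psi=(\nabla\partial_1-e_1\Delta)(\chi\partial_2E)$ is smooth and divergence-free, and equals $\nabla h$ for $r\ge2$. Therefore
$$\varphi_R=\psi-R^{-d-1}\psi(\cdot/R)$$
is a divergence-free test field supported in $1\le r\le2R$. It equals $\nabla h$ on $2\le r\le R$, and $|\nabla^j\varphi_R|\lesssim r^{-d-1-j}$.

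Suppose that $u\in C([0,T],\langle x\rangle L^\infty)$ is a solution. Then
$$\int(u(t)-u_0)\cdot\varphi_R-\nu\int_0^t\!\!\int u\cdot\Delta\varphi_R=\int_0^t\!\!\int u\otimes u:\nabla\varphi_R .$$
The difference $\varphi_R-\nabla\big((\chi-\chi(\cdot/R))h\big)$ is $O(r^{-d-1})$ and is supported in $\{1\le r\le2\}\cup\{R\le r\le2R\}$. Since $u$ is divergence-free, the first term is bounded as $R\to\infty$. So is the viscous term.

Let $\omega(t)=\sup_{s\le t}\|\langle x\rangle^{-1}(u(s)-u_0)\|_\infty$. The right side equals
$$t\big(I_0+O(\omega(t))\big)\log R+O(1).$$
For small $t>0$ this is unbounded in $R$, a contradiction. ∎

## 8. Proof of Theorem 3

**(a)** By (10), $U_0$ is constant in time. If the claim holds at orders below $k$, then $\deg Q_k\le(k-1-d)_+$. By Lemma 2(c), $\mathbf N$ adds no logarithm for $1\le k\le d$, and at most one for $k>d$. So (10) gives the claim at order $k$.

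**(b)** Let $\Psi$ be smooth away from $0$ and homogeneous of degree one, to be chosen below. Take
$$u_0=\nabla^\perp(\chi\Psi)+(\nabla\partial_1-e_1\Delta)(\chi E).$$
This field is smooth, bounded and divergence-free. Its only blocks are $U_0=\nabla^\perp\Psi$ and $U_d=\nabla\partial_1E$. By Theorem 1(b), the solution has an expansion to all orders on $[0,T^*)$.

*The top coefficients.* Let $k=d+n$ with $n\ge1$. Let $Z_k$ be the coefficient of $\log^nr$ in $U_k$, and let $Q_k^0$ be the coefficient of $\log^{n-1}r$ in $Q_k$.

Use the proof of Lemma 2(c) with $L=n-1$. For $r>2$,
$$\mathbb PG'=-\nabla\partial_i\partial_jE*Q'_{ij},\qquad Q'=(D+k-1)^n(\chi^2Q_k).$$
For $|\beta|=n-1$,
$$\int y^\beta Q'\,dy=\int_{\mathbb S}\theta^\beta\int_0^\infty(r\partial_r)^n\big(r^{k-1}\chi^2Q_k\big)\frac{dr}r\,d\theta=(n-1)!\int_{\mathbb S}\theta^\beta Q_k^0\,d\theta .$$
Hence (5) and (10) give
$$\dot Z_k(x)=\frac1{n!}\,\nabla\int_{\mathbb S}Q^0_{k,ij}(\theta)\,(-\theta\cdot\nabla_x)^{n-1}\partial_i\partial_jE(x)\,d\theta .\tag{22}$$
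For $n\ge2$, part (a) shows that $Q_k^0=U_0\otimes Z_{k-1}+Z_{k-1}\otimes U_0$. For $n=1$, $Q^0_k$ is a polynomial in $t$ with initial value $U_0\otimes U_d+U_d\otimes U_0$.

Define real homogeneous polynomials by $P_1(\xi)=\xi_1$ and
$$P_{n+1}(\xi)=\int_{\mathbb S}(\xi\cdot\theta)^{n-1}\,\big(\xi\cdot U_0(\theta)\big)\,\big(\xi\cdot\nabla P_n(\partial)E\big)(\theta)\,d\theta .\tag{23}$$
By (22) and induction, $Z_{d+n}$ is a polynomial in $t$, and
$$Z_{d+n}=c_nt^n\,\nabla P_{n+1}(\partial)E+O(t^{n+1}),\qquad c_n\ne0.$$
Let $e=(1,i,0,\dots,0)$, so that $e\cdot e=0$. By the second fact in Section 7, it suffices to choose $\Psi$ so that $P_n(e)\ne0$ for all $n$.

*Choice of $\Psi$.* Put $\zeta=x_1+ix_2$ and $\partial_e=\partial_1+i\partial_2$, and take
$$\Psi=\sum_{n\ge1}\alpha_n\Psi_n,\qquad\Psi_n=r^{-2n}\operatorname{Re}\zeta^{2n+1},\qquad\alpha_n\in\mathbb R.$$
Consider Fourier frequencies in the angle $\arg\zeta$. The components of $\nabla^\perp\Psi_j$ have frequencies $\pm2j$ and $\pm(2j+2)$. The other two factors in (23) form a polynomial of degree at most $2n$ in $\theta$. Therefore $P_{n+1}$ depends only on $\alpha_1,\dots,\alpha_n$, and is affine in $\alpha_n$.

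We compute the slope of $P_{n+1}(e)$ in $\alpha_n$. The function $e\cdot\nabla^\perp\Psi_n=i\partial_e\Psi_n$ has frequencies $2n+2$ and $-2n$. So only the part of $\zeta^{n-1}\partial_eP_n(\partial)E$ with frequency $2n$ contributes. Writing $P_n$ in the variables $e\cdot\xi,\ \bar e\cdot\xi,\ \xi_3,\dots,\xi_d$, we find that this part is
$$2^{-n}P_n(\bar e)\,\zeta^{n-1}\partial_e^{n+1}E=c\,P_n(\bar e)\,\zeta^{2n}r^{-d-2n},\qquad c\ne0 .$$
After integrating by parts, the slope is a nonzero multiple of
$$P_n(\bar e)\int_{\mathbb S}\zeta^{2n}r^{-d-2n}\,\partial_e\big(\bar\zeta^{2n+1}r^{-2n}\big)=(d+2n)\,\overline{P_n(e)}\int_{\mathbb S}|\zeta|^{4n+2}.$$

Thus, if $P_n(e)\ne0$, then $P_{n+1}(e)\ne0$ for all but at most one value of $\alpha_n$. Start from $P_1(e)=1$ and choose the $\alpha_n$ successively. Take them small enough that the series for $\Psi$ converges in $C^\infty(\mathbb S)$. Then every $Z_k$, $k>d$, is a nonzero polynomial in $t$. ∎
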